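# Topological Biduality in Complex Geometry: The Homeomorphism Type of the Dual Variety of a Veronese Embedding

Claude

*Autonomous unpublished manuscript*

In this paper we determine how much of a projective variety is remembered by the topology of its dual. Here $X$ is a smooth complex projective variety of dimension at least 2, $L$ is a sufficiently ample line bundle, and $\Delta_k\subset|2kL|$ is the hypersurface of singular divisors. We regard $\Delta_k$ as an abstract topological space in the Euclidean topology. Up to complex conjugation, we prove:

1. For large $k$, the space $\Delta_k$ determines the deformation type of $X$. It separates all irreducible components of the moduli space of surfaces with ample canonical class.
2. If $(X,L)$ is defined over a number field, then for large $k$ the space $\Delta_k$ determines $X$ up to isomorphism.
3. In general, the spaces $\Delta_k$ together determine $X$ up to the automorphisms of $\mathbb C$ that fix every algebraic number, and this is sharp.

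The problem comes from the work of Moishezon and Teicher [MoTe], who study a surface through the branch curve of a generic projection. An aim of their program is a discrete topological invariant that separates the components of moduli spaces [Te]. The diffeomorphism type fails to do so [Ma], [CaWa], as does the canonical symplectic structure [Ca]. The dual curve of the branch curve is a general plane section of the dual variety. We show that the aim is reached when this plane section is replaced by the whole dual variety.

The theorems are collected in Chapter VI, which can be read directly after Chapter 0.

## CHAPTER 0. Definitions and Quoted Theorems

Varieties are complex, and topological terms refer to the Euclidean topology unless we say otherwise. Line bundles are written additively. The signs $\sim$ and $\equiv$ denote linear and numerical equivalence.

**Definition** (*admissible pair*). A pair $(X,L)$ is admissible if $X$ is smooth, connected and projective of dimension $m\ge2$, the bundle $L-K_X$ is ample, every line bundle numerically equivalent to $L$ is very ample, and $n=L^m\ge2$.

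All high multiples of an ample bundle are admissible. If $X$ is a surface with $K_X$ ample, then $(X,5K_X)$ is admissible by Reider's theorem [Re].

**Notation.** $P(j)=\chi(X,jL)$ and $N=P(1)-1$. By Kodaira vanishing, $h^0(M)=P(j)$ whenever $M\equiv jL$ and $j\ge1$. The degree of a divisor $F$ is $F\cdot L^{m-1}$.

**Definition** ($\mathcal H_P$, *model*). $\mathcal H_P$ is the reduced Hilbert scheme of smooth connected nondegenerate subvarieties of $\mathbb P^N$ with Hilbert polynomial $P$. A model of $(X,L)$ is the point of $\mathcal H_P$ given by a basis of $H^0(L)$.

**Definition** ($\Delta_k$, *positive homeomorphism*). $\Delta_k(X,L)\subset|2kL|$ is the set of singular divisors, nonreduced ones included. It is a hypersurface (Lemma I.1), so by the Lefschetz theorem $H^2(\Delta_k,\mathbb Z)$ is generated by the hyperplane class $\eta$. A homeomorphism $\varphi:\Delta_k(X,L)\to\Delta_k(X',L')$ therefore satisfies $\varphi^*\eta'=\pm\eta$. We call it positive if the sign is $+$.

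Complex conjugation is a homeomorphism with sign $-$. Thus every homeomorphism becomes positive after replacing $(X',L')$, if necessary, by its complex conjugate.

**Definition** (*Chow form*). The Chow form of an irreducible $Y\subset\mathbb P^N$ of dimension $m$ and degree $n$ is the irreducible polynomial $\Phi_Y(v_0,\dots,v_m)$ in $m+1$ linear forms that vanishes exactly when the forms have a common zero on $Y$. It has degree $n$ in each $v_i$, is unique up to a scalar, and determines $Y$ [GKZ, Chapter 3].

**Definition** (*thin set*). A closed subset of an irreducible variety of complex dimension $d$ is thin if its topological dimension is at most $2d-2$.

We use the following standard facts; see [HW] for the dimension theory.

**Lemma 0.1.**

(i) *Finite unions of thin sets are thin, and so are their preimages under finite surjective morphisms of irreducible varieties. Removing a thin set from a connected open subset of a smooth variety leaves a connected dense subset.*

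(ii) *A homeomorphism of varieties preserves local dimensions, irreducible components, and the number of local analytic branches at each point.*

**Theorem 0.2** (Goresky–MacPherson [GM, §§4.1, 6.2]). *The intersection complex with rational coefficients of an irreducible variety is preserved by homeomorphisms. If $\pi:\tilde Y\to Y$ is a small resolution, this complex is $R\pi_*\mathbb Q$, up to the usual shift.*

Here *small* means that, for each $i\ge1$, the locus where the fibre has dimension at least $i$ has codimension greater than $2i$.

**Theorem 0.3** (Verdier [Ve], Hardt [BCR, §9.3]). *A morphism of varieties is topologically locally trivial over a dense Zariski open subset of the target. If it is defined over $\overline{\mathbb Q}$, the target is a finite union of connected semialgebraic sets, defined over the real algebraic numbers, over each of which it is topologically trivial.*

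**Theorem 0.4** (Belyi [Be]). *For every finite $S\subset\overline{\mathbb Q}$ there is a nonconstant $\beta\in\mathbb Q[t]$ such that $\beta(S)$ and the finite critical values of $\beta$ lie in $\{0,1\}$.*

## CHAPTER I. The Singular Locus of a Divisor

Put $\Delta=\Delta_k(X,L)$ and $\tilde\Delta=\{(x,D)\mid x\in\operatorname{Sing}D\}$. Let $\pi:\tilde\Delta\to\Delta$ be the projection. The smallness in the next lemma was observed by Schnell [Sc, Proposition 4]. We include a proof for the range we need.

**Lemma I.1.** *$\Delta$ is an irreducible hypersurface. If $k\ge m$, then $\pi$ is a small resolution.*

*Proof.* Let $M=\dim|2kL|$. The variety $\tilde\Delta$ is a projective bundle over $X$, of total dimension $M-1$. Some divisor has a nondegenerate, hence isolated, singular point. So $\pi$ is generically finite, which gives the first statement.

For $s\le k$, forms of degree $2k$ take arbitrary first order jets at $s$ distinct points. Hence the variety of all $(x_1,\dots,x_s,D)$, with the $x_i$ distinct singular points of $D$, has dimension at most $M-s$. Taking $s=2$ shows that $\pi$ is birational. Taking $s=k$ shows that the divisors with infinite singular locus form a set of dimension at most $M-2k$. Its codimension in $\Delta$ is at least $2k-1>2(m-1)$, and all fibres have dimension at most $m-1$. $\square$

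**Convention.** From here through Chapter V, $(X,L)$ and $(X',L')$ are admissible pairs and
$$\varphi:\Delta_k(X,L)\to\Delta_k(X',L')$$
is a positive homeomorphism. Objects attached to $X'$ carry a prime. We assume that $k$ exceeds a bound depending only on $P$. In particular $k>2m+2$, so $k\ge7$.

**Proposition I.2.** *We have $P'=P$, and $\varphi^*R^i\pi'_*\mathbb Q\cong R^i\pi_*\mathbb Q$ for all $i$. In particular, $\operatorname{Sing}D$ and $\operatorname{Sing}\varphi(D)$ have the same Betti numbers.*

*Proof.* Put $t=2k$. Comparing dimensions gives $P'(t)=P(t)$. A finite projection to $\mathbb P^{m'}$ gives $P'(t)\ge\binom{t+m'}{m'}$, so $m'\le m$ for large $k$. Lemma I.1 now applies on both sides, and Theorem 0.2 gives the isomorphisms of sheaves. The largest $i$ with $R^i\pi_*\mathbb Q\neq0$ is $2m-2$. Thus $m'=m$.

Project $X'$ birationally onto a hypersurface of degree $n'$ in $\mathbb P^{m+1}$. If $n'\ge n+1$, we get
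$$P'(t)\ \ge\ \binom{t+m+1}{m+1}-\binom{t-n+m}{m+1}=(n+1)\frac{t^m}{m!}+O(t^{m-1}),$$
which exceeds $P(t)$ for large $k$. Hence $n'\le n$ and $h^0(L')\le n+m$. Such pairs form a bounded family, so $P'$ belongs to a finite set depending only on $P$. For large $k$, the equality $P'(2k)=P(2k)$ forces $P'=P$. $\square$

## CHAPTER II. Construction of $\Psi:T\xrightarrow{\sim}T'$

**Definition** ($T$, $q$, $Q$). $T$ is the variety of tuples $\mathbf H=(H_1,\dots,H_k)$ of effective divisors, each algebraically equivalent to $L$, with $\sum H_i\sim kL$. Put
$$q:T\to\Delta,\qquad q(\mathbf H)=2(H_1+\dots+H_k),\qquad Q=q(T).$$
Let $T^\circ\subset T$ be the open set of tuples of pairwise distinct prime divisors.

The classes of the $H_i$ make $T$ a bundle with fibre $(\mathbb P^N)^k$ over a base $B\cong(\operatorname{Pic}^0X)^{k-1}$. Thus $T$ is smooth, irreducible and projective. The symmetric group $S_k$ acts on it, and $q$ is finite. Moreover $q^{-1}(q(T^\circ))=T^\circ$, and $T^\circ\to q(T^\circ)$ is a regular covering with group $S_k$.

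**Notation.** $\nu(D)$ is the number of multiple components of $D$, and $\mathcal F=R^{2m-2}\pi_*\mathbb Q$.

The stalk $\mathcal F_D$ has dimension $\nu(D)$. By Proposition I.2, $\varphi$ preserves $\nu$.

**Lemma II.1.** *Let $D\in q(T^\circ)$.*

(i) *$Q$ contains a neighbourhood of $D$ in $\{\nu=k\}$. Hence $Q$ is an irreducible component of the closure of $\{\nu=k\}$.*

(ii) *At $D$, the set $\{\nu\ge1\}$ has codimension at least $P(2k)-P(2k-2)-P(1)-h^1(\mathcal O_X)$ in $|2kL|$.*

*Proof.* Write $D=2\sum H_i$. The effective divisors of degree at most $kn$ form a projective scheme. If $D_1$ tends to $D$ and $0<2F\le D_1$, then every limit of $F$ is a partial sum of the $H_i$. So for $D_1$ near $D$, every such $F$ is algebraically equivalent to $jL$ for some $1\le j\le k$.

(i) Suppose $\nu(D_1)=k$. Comparing degrees gives $D_1=2\sum F_i$, with each $F_i$ algebraically equivalent to $L$. The class $\sum F_i-kL$ is a 2-torsion point of $\operatorname{Pic}^0X$ close to the origin, so it is zero. Thus $D_1\in Q$.

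(ii) Put $p(j)=h^0(jL)$ for $j\ge0$. The divisors $2F+R\in|2kL|$ with $F$ algebraically equivalent to $jL$ form a set of dimension at most
$$h^1(\mathcal O_X)+p(j)+p(2k-2j)-2.$$
Two sections of $L$ without common component give an exact sequence
$$0\to H^0((j-1)L)\to H^0(jL)^{\oplus2}\to H^0((j+1)L).$$
So $p$ is convex, and $p(j)+p(2k-2j)$ is largest at $j=1$ or $j=k$. Since $p$ is increasing, it is largest at $j=1$. $\square$

Replacing $L'$ by a bundle $L''$ with $2kL''\cong2kL'$ changes neither $\Delta'$ nor admissibility.

**Proposition II.2.** *After such a replacement, $\varphi(Q)=Q'$, and there is an $S_k$-equivariant homeomorphism $\Psi:T\to T'$ with $q'\Psi=\varphi q$.*

*Proof.* By Lemmas II.1 and 0.1, $\varphi(Q)$ is an irreducible component of the closure of $\{\nu'=k\}$. Choose a dense Zariski open $U'\subset\varphi(Q)$ on which $\nu'=k$ and over which $\pi'$ is locally trivial. Put
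$$U=q(T^\circ)\cap\varphi^{-1}(U'),\qquad V=q^{-1}(U).$$
The sets $Q-U$ and $T-V$ are thin, so $V$ and $U$ are connected. We divide the proof into three claims.

**Claim 1.** *The multiple components $E_1,\dots,E_k$ of any $D'\in\varphi(U)$ lie in one algebraic equivalence class, independent of $D'$.*

On $U$, the sheaf $\mathcal F$ is the permutation local system on the $k$ components. Its monodromy group is $S_k$, since $V$ is connected. On $\varphi(U)$, the sheaf $\mathcal F'$ is the permutation local system on the $E_i$. The two systems are isomorphic by Proposition I.2, so the second monodromy group has order $k!$ and is also $S_k$. Hence the $E_i$ are deformed into one another inside $X'$. They have the same class in $H^2(X',\mathbb Z)$, so they are algebraically equivalent. The class is constant because $U$ is connected.

**Claim 2.** *$D'=2\sum E_i$, and $\varphi(Q)=Q'$ for a suitable choice of $L'$.*

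Let $e$ be the degree of $E_1$. Since $2\sum E_i\le D'$, we have $e\le n$. The linear system $2E_1+|2kL'-2E_1|$ passes through $D'$ and lies in $\{\nu'\ge1\}$. Its codimension is at most $h^0(2E_1,2kL')$. Since $\varphi$ preserves the local dimension of $\{\nu\ge1\}$, Lemma II.1(ii) gives
$$P(2k)-P(2k-2)-P(1)-h^1(\mathcal O_X)\ \le\ h^0(2E_1,2kL').$$
With $c_k=(2k)^{m-1}/(m-1)!$, this reads
$$2nc_k+O(k^{m-2})\le 2ec_k+O(k^{m-2}).$$
The error terms depend only on $P$, because the varieties $X$, and the pairs $(X',2E_1)$ with $e\le n$, form bounded families. So $e=n$ for large $k$, and $D'=2\sum E_i$.

The bundle $2kL'$ has finitely many square roots $M$, and the sets $\{2F\mid F\in|M|\}$ are closed and disjoint. Hence $M=\mathcal O(\sum E_i)$ is constant on $\varphi(U)$. Since $\operatorname{Pic}^0X'$ is divisible, there is $L''$ algebraically equivalent to $E_1$ with $kL''\cong M$. Replace $L'$ by $L''$. Then $\varphi(U)\subset q'(T'^\circ)$, so $\varphi(Q)\subset Q'$. Both are irreducible components of the same set, so they are equal.

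**Claim 3.** *$\varphi|_Q$ lifts to $\Psi$.*

Put $V'=q'^{-1}(\varphi(U))$. Its complement in $T'$ is thin. The connected coverings $V\to U$ and $V'\to\varphi(U)$ correspond to the kernels of the monodromy of $\mathcal F$ and $\mathcal F'$. So $\varphi$ lifts to a homeomorphism $\Psi:V\to V'$, equivariant up to an automorphism of $S_k$. As $k\ge7$, this automorphism is inner. Composing with a permutation makes $\Psi$ equivariant.

Let $\mathbf H\in T$. Every small ball around $\mathbf H$ meets $V$ in a connected set, so the set of limit values of $\Psi$ at $\mathbf H$ is nonempty and connected. It lies in the finite set $q'^{-1}(\varphi q(\mathbf H))$, so it is one point. Thus $\Psi$ extends continuously to $T$. The same argument extends $\Psi^{-1}$. $\square$

## CHAPTER III. Relations Preserved by $\Psi$

**Notation.** $\Psi(\mathbf H)=\mathbf E=(E_1,\dots,E_k)$. For $J\subset\{1,\dots,k\}$, put $H_J=\bigcap_{j\in J}H_j$, and let $G_J\subset S_k$ be the stabilizer of the set $J$.

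**Lemma III.1.** *$H_i=H_j$ if and only if $E_i=E_j$. Also, $\bigcup H_i$ and $\bigcup E_i$ have the same Euler characteristic.*

*Proof.* The first statement is equivariance under a transposition. The second follows from Proposition I.2, since $\operatorname{Sing}q(\mathbf H)=\bigcup H_i$. $\square$

### §1. Common points

**Definition** ($\Sigma_J$). For $1\le|J|\le m+1$, let $\tilde\Sigma_J$ be the set of $(x,\mathbf H)$ such that $x\in H_J$ and the local equations of the $H_j$, $j\in J$, have dependent differentials at $x$. Let $\Sigma_J$ be its image in $T$.

For $|J|=m+1$ the condition on differentials is automatic, so $\Sigma_J=\{H_J\neq\emptyset\}$.

Very ample bundles generate first order jets, and the matrices of non-maximal rank form an irreducible variety. Thus $\tilde\Sigma_J$ is a bundle over $X\times B$ with irreducible fibres. So $\Sigma_J$ is irreducible and closed, and by Bertini it is a proper subset of $T$. On $T-\Sigma_J$ the $H_J$ form a smooth family, so $\chi(H_J)$ is constant there.

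**Lemma III.2.** *Let $|J|=m$ or $m+1$.*

(i) *$\Sigma_J$ is a hypersurface, and at its general point $\chi(H_J)$ differs from its value on $T-\Sigma_J$.*

(ii) *If $|J|=m+1$, then $\tilde\Sigma_J$ is smooth and $\tilde\Sigma_J\to\Sigma_J$ is birational.*

(iii) *If $1\le|I|\le m+1$ and $G_I$ preserves $\Sigma_J$, then $I=J$.*

*Proof.* In both cases $\dim\tilde\Sigma_J=\dim T-1$.

If $|J|=m+1$, the fibres of $\tilde\Sigma_J\to X\times B$ are products of projective spaces. Moreover, $m+1$ general divisors through $x$ have no other common point. This gives (ii), and (i) in this case.

Let $|J|=m$. Then $m-1$ general members of $|L|$ meet in a smooth irreducible curve of degree $n\ge2$, and some hyperplane is tangent to this curve without containing it. So $H_J$ is finite at some point of $\Sigma_J$, hence at the general point. Thus $\Sigma_J$ is a hypersurface. At its general point $H_J$ has fewer than $n$ points, while off $\Sigma_J$ it has $n$.

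(iii) Suppose $I\neq J$. Since $k>2m+2$, the set $I$ is not the complement of $J$. So $G_I$ and $G_J$ generate $S_k$, and $\Sigma_J$ is $S_k$-invariant. But if $J_1$ is disjoint from $J$ and of the same size, then $|L|^k$ contains points of $\Sigma_J-\Sigma_{J_1}$. This is a contradiction. $\square$

**Proposition III.3.** *If $|J|=m$ or $m+1$, then $\Psi(\Sigma_J)=\Sigma'_J$. If $|J|=m+1$, then $H_J$ and $E_J$ have the same number of connected components.*

*Proof.* Consider the constructible function
$$\chi\Big(\bigcup H_i\Big)=\sum_{I\ne\emptyset}(-1)^{|I|-1}\chi(H_I).$$
It is constant off $\bigcup\Sigma_I$. Let $\Xi\subset\bigcup\Sigma_I$ be the closure of the set where it takes another value. By Lemma III.1, $\Psi(\Xi)=\Xi'$.

By Lemma III.2(iii), a general point of $\Sigma_J$ lies in no other $\Sigma_I$. At such a point $H_I$ is empty for $|I|>m+1$, and only the term $I=J$ differs from its generic value. So $\Sigma_J$ is an irreducible component of $\Xi$.

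Its image is a component of $\Xi'$ of codimension one, and therefore equals some $\Sigma'_I$. By equivariance $G_I$ preserves $\Sigma_J$, so $I=J$.

Let $|J|=m+1$. By Lemma III.2(ii) and Zariski's Main Theorem, the connected components of $H_J$ correspond to the local branches of $\Sigma_J$ at $\mathbf H$. Their number is preserved by Lemma 0.1. $\square$

### §2. Pencils

**Definition** (*collinear*). Three divisors are collinear if they are linearly equivalent and lie on a line of their linear system. They need not be distinct.

**Proposition III.4.** *$H_a,H_b,H_c$ are collinear if and only if $E_a,E_b,E_c$ are.*

*Proof.* By equivariance we may take the indices $1,2,3$. By symmetry it suffices to prove one implication. Collinearity is a closed condition, so we may assume that $\mathbf H$ is general subject to $H_1,H_2,H_3$ being collinear.

Put $J=\{1,2,4,\dots,m+2\}$, and $J_b=J-\{b\}$ for $4\le b\le m+2$. Then $H_1,H_2,H_3$ are distinct, $H_J$ is empty, and each $H_{J_b}$ consists of $n$ reduced points, all on $H_3$. By Proposition III.3, $E_J$ is empty, $E_{J_b}$ consists of $n$ reduced points, and $E_{J_b\cup\{3\}}$ has $n$ connected components. Thus $E_3\supset E_{J_b}$.

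Let $s_i$ be an equation of $E_i$. Twist the Koszul resolution of the ideal of $E_{J_b}$ by $\mathcal O(E_3)$. Its $p$-th term is a sum of line bundles numerically equivalent to $(1-p)L'$. For $2\le p\le m$ this term has $H^{p-1}=0$, by Kodaira vanishing. Hence
$$s_3=\sum_{i\in J_b}u_is_i,\qquad u_i\in H^0(\mathcal O(E_3-E_i)).$$
Here $u_i=0$ unless $E_i\sim E_3$, in which case $u_i$ is a constant.

The $s_i$ with $i\in J$ and $E_i\sim E_3$ are linearly independent. Otherwise $E_J$ would be an intersection of $m$ ample divisors, hence nonempty. So the expression for $s_3$ is the same for every $b$, and it involves only $s_1$ and $s_2$. Both occur, since $E_3\ne E_1,E_2$. $\square$

## CHAPTER IV. Action of $\Psi$ on the Cross Ratio

A Poincaré bundle presents $T$ as a fibre product of $k$ projectivized vector bundles over $B$. Let $\ell_i$ be the tautological line bundle of the $i$-th factor. For a sphere in $T$, let $d_i$ be the degree of $\ell_i^{-1}$ on it. Since $B$ is aspherical, $(d_1,\dots,d_k)$ identifies $\pi_2(T)$ with $\mathbb Z^k$, independently of the base point.

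**Lemma IV.1.** *$\Psi$ preserves each $d_i$.*

*Proof.* The automorphism $\Psi_*$ of $\mathbb Z^k$ commutes with permutations, so it has the form $d_i\mapsto ad_i+b\sum_j d_j$. Its eigenvalues $a$ and $a+kb$ are $\pm1$, so $b=0$. The class $q^*\eta$ takes the value $2\sum d_j$ on a sphere. Since $\varphi$ is positive, $a=1$. $\square$

Fix independent sections $e_0,e_1$ of $L$, and write $[s]$ for the divisor of a section $s$. For $w\in\mathbb P^1$ and $y\in|L|^{k-4}$, consider the tuple
$$([e_0],\,[e_0+e_1],\,[e_1],\,[e_0+we_1],\,y).$$
By Lemma III.1 and Proposition III.4, its image has the form
$$([f_0],\,[f_0+f_1],\,[f_1],\,[f_0+\lambda f_1],\,\dots)$$
for a unique $\lambda=\lambda(w,y)\in\mathbb P^1$. The function $\lambda$ is continuous. It takes the value $0$, $1$ or $\infty$ exactly when $w$ takes the same value.

**Proposition IV.2.** *The map $\lambda:(\mathbb C-\{0,1\})\times|L|^{k-4}\to\mathbb C-\{0,1\}$ is homotopic to the first projection.*

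*Proof.* Fix $y$ and let $w$ run through $\mathbb P^1$. On the image sphere, the rule $f_0\mapsto f_1$ identifies $\ell'_1$ with $\ell'_3$, and $\ell'_4\cong\ell'_1\otimes\lambda^*\mathcal O(-1)$. By Lemma IV.1, the map $w\mapsto\lambda(w,y)$ has degree $d_4-d_1=1$. Each of $0,1,\infty$ is its own only preimage, so the three local degrees are 1.

Let $a,b$ be the standard generators of $\pi_1(\mathbb C-\{0,1\})$. We have shown that $\lambda_*$ sends $a$, $b$ and $ab$ to conjugates of themselves. After a conjugation, $\lambda_*a=a$ and $\lambda_*b=ubu^{-1}$, where the reduced word $u$ neither begins with $a^{\pm1}$ nor ends with $b^{\pm1}$. Then $aubu^{-1}$ is cyclically reduced and conjugate to $ab$. Comparing lengths gives $u=1$.

So $\lambda_*$ is inner. The result follows, since $|L|^{k-4}$ is simply connected and the target is aspherical. $\square$

## CHAPTER V. Transport of Equations

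### §1. Von Staudt constructions

Let $R=\mathbb Z[z_1,\dots,z_r]$, and let $e_0,\dots,e_N$ be the standard basis of $R^{N+1}$.

**Definition** (*construction*). The initial vectors are the $e_i$, the $e_0+e_i$ with $i\ge1$, and the $e_0+z_je_1$. A vector $v\in R^{N+1}$ having some coordinate $\pm1$ is *obtained from* two pairs of vectors if:

- $v$ is an $R$-linear combination of each pair;
- at every $z\in\mathbb C^r$, the pairs are bases of two distinct planes in $\mathbb C^{N+1}$.

A construction is a finite list that starts with the initial vectors, and in which each later vector is obtained from earlier ones.

The following is the classical algebra of von Staudt.

**Lemma V.1.** *Any finite set of vectors $e_0+\sum_{i\ge1}p_ie_i$, with $p_i\in R$, is contained in a construction.*

*Proof.* In the table, $i,j\ge1$ are distinct, $a,b\in R$, and $x$ is a combination of the $e_l$ with $l\ne0,i,j$.

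| Vector | First pair | Second pair |
|---|---|---|
| $e_i-e_j$ | $e_i,\ e_j$ | $e_0+e_i,\ e_0+e_j$ |
| $e_0+ae_j$ | $e_0,\ e_j$ | $e_0+ae_i,\ e_i-e_j$ |
| $e_0+x+ae_i+be_j$ | $e_0+x+ae_i,\ e_j$ | $e_0+x+be_j,\ e_i$ |
| $e_0+(a+b)e_1$ | $e_0,\ e_1$ | $e_0+ae_1+be_2,\ e_1-e_2$ |
| $e_0+(a-b)e_1+be_2$ | $e_0+ae_1,\ e_1-e_2$ | $e_0+be_2,\ e_1$ |
| $e_0+(a-b)e_1$ | $e_0,\ e_1$ | $e_0+(a-b)e_1+be_2,\ e_2$ |
| $be_1-e_2$ | $e_1,\ e_2$ | $e_0+be_1,\ e_0+e_2$ |
| $e_0+abe_1$ | $e_0,\ e_1$ | $e_0+ae_2,\ be_1-e_2$ |

So the $a$ for which $e_0+ae_1$ occurs in a construction form a subring containing all $z_j$. The second and third rows then give every $e_0+\sum p_ie_i$, by induction on the number of terms. $\square$

Let $\mathcal S$ be a construction of length at most $k$. Choose a basis of $H^0(L)$ and identify it with $e_0,\dots,e_N$. For $z\in\mathbb C^r$, let $\mathbf H(z)\in T$ be the list of the divisors $[v(z)]$, $v\in\mathcal S$, completed by copies of $[e_0]$. Let $E_v(z)$ be the entry of $\Psi(\mathbf H(z))$ in the place of $v$.

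**Proposition V.2.** *There is a continuous map $\theta:\mathbb C^r\to\mathbb C^r$ with the following properties.*

(i) *For each $z$ there are a line bundle $L_z$ with $kL_z\cong kL'$ and a linear map $A_z:\mathbb C^{N+1}\to H^0(X',L_z)$ such that $E_v(z)=[A_z\,v(\theta z)]$ for all $v\in\mathcal S$.*

(ii) *If $e_0+pe_1\in\mathcal S$, then $p(z)=0$ if and only if $p(\theta z)=0$.*

(iii) *For each $j$, the maps $z_j\circ\theta$ and $z_j$ from $\{z_j\ne0,1\}$ to $\mathbb C-\{0,1\}$ are homotopic.*

*Proof.* Fix $z$. For $i\ge1$, the divisors $E_{e_0},E_{e_i},E_{e_0+e_i}$ are distinct and collinear. So they all lie in one linear system $|L_z|$, and we can choose sections $f_i$ with $E_{e_i}=[f_i]$ and $E_{e_0+e_i}=[f_0+f_i]$. Put $A_ze_i=f_i$, and define $\theta z=z'$ by
$$E_{e_0+z_je_1}=[f_0+z'_jf_1].$$
Each $z'_j$ is a cross ratio as in Chapter IV, up to a permutation of places. So $\theta$ is continuous, and (iii) follows from Proposition IV.2.

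The formula in (i) holds for the initial vectors. Suppose it holds for two pairs from which $v$ is obtained. By Lemma III.1 and Proposition III.4, the images of the pairs span two distinct lines of $|L_z|$, and $E_v$ lies on both. The map $A_z$ is injective on the plane spanned by each pair at $z'$, and $v(z')\ne0$ lies in both planes. So $[A_zv(z')]$ also lies on both lines, and equals $E_v$. All $k$ entries now lie in $|L_z|$, whence $kL_z\cong kL'$.

Finally, $p(z)=0$ means that $[e_0+p(z)e_1]=[e_0]$. By Lemma III.1 and (i), this is equivalent to $[f_0+p(z')f_1]=[f_0]$. This proves (ii). $\square$

We say that $\mathcal S$ *records* $p\in R$ if $e_0+pe_1\in\mathcal S$.

### §2. Algebraic numbers

By (ii), $\theta$ can only move an algebraic number with recorded minimal polynomial to a Galois conjugate. We use (iii) to show that it does not move it at all.

Let $\alpha\in\overline{\mathbb Q}$. Take $\beta$ from Theorem 0.4 for $S=\{0,1,\alpha\}$, and write
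$$\Lambda=\beta^{-1}\{0,1\}=\{\alpha_1,\dots,\alpha_s\},\qquad\alpha_1=0,\quad\alpha_2=1.$$
Assume that $t,w,b_1,\dots,b_s$ are among the variables $z_j$. Assume that $\mathcal S$ records, with denominators cleared, the polynomials
$$w-\beta(t),\quad t-b_i,\quad b_i-b_j,\quad\beta(b_i)(\beta(b_i)-1),\quad b_1,\quad b_2-1.\tag{$*$}$$

**Proposition V.3.** *If $b_i(z)=\alpha_i$ for all $i$, then $b_i(\theta z)=\alpha_i$ for all $i$.*

*Proof.* Keep all coordinates of $z$ fixed except $t$ and $w$. By Proposition V.2(ii), the numbers $\alpha'_i=b_i(\theta z)$ are distinct elements of $\Lambda$, with $\alpha'_1=0$ and $\alpha'_2=1$. By continuity they do not depend on $(t,w)$.

Now set $w=\beta(t)$, and let $\tau(t)$ be the $t$-coordinate of $\theta z$. Then $\tau:\mathbb C\to\mathbb C$ is continuous, and $\tau(t)=\alpha'_i$ exactly when $t=\alpha_i$. The $w$-coordinate of $\theta z$ is $\beta(\tau(t))$. By Proposition V.2(iii), the maps $\beta\circ\tau$ and $\beta$ from $\mathbb C-\Lambda$ to $\mathbb C-\{0,1\}$ are homotopic.

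The map $\beta:\mathbb C-\Lambda\to\mathbb C-\{0,1\}$ is a finite connected covering. Lifting the homotopy deforms $\tau$, within $\mathbb C-\Lambda$, to a map $g$ with $\beta\circ g=\beta$. Such a $g$ is a deck transformation, hence an affine map of $\mathbb C$ permuting $\Lambda$.

A small loop around $\alpha_i$ is sent by $g$ to a loop that winds once around $g(\alpha_i)$. It is sent by $\tau$ into a small disc around $\alpha'_i$. The two images are homotopic in $\mathbb C-\Lambda$, so $g(\alpha_i)=\alpha'_i$. In particular $g$ fixes 0 and 1, so $g$ is the identity. $\square$

### §3. The Chow form

**Theorem V.4.** *Let $Z\subset\mathcal H_P$ be a constructible set defined over $\overline{\mathbb Q}$. There is a number $k(Z)$ with the following property. Let $(X,L)$ be an admissible pair with a model in $Z$, and let $(X',L')$ be any admissible pair. Suppose that their spaces $\Delta_k$ are positively homeomorphic for some $k\ge k(Z)$. Then $(X',L'')$ has a model in $Z$, for some $L''$ with $2kL''\cong2kL'$.*

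*Proof.* Let $W$ be the space of forms of degree $n$ in each of $m+1$ vectors of $\mathbb C^{N+1}$, and let $\rho=\dim W$. The Chow forms of the members of $Z$, with all their nonzero multiples, form a constructible set $\hat Z\subset W$ defined over a number field $\mathbb Q(\alpha)$. Every constructible set is a projection of an affine variety. So there are finitely many integer polynomials $p_\mu$ such that
$$\Phi\in\hat Z\iff\text{for some }y,\quad p_\mu(\Phi,y,\alpha)=0\text{ for all }\mu.$$
Use the notation of §2, with $\alpha=\alpha_{i_0}$. We take the following variables:

- the coefficients of $\Phi$, the $y$, and $t,w,b_1,\dots,b_s$;
- the coordinates of $\rho$ tuples $\mathbf v^1,\dots,\mathbf v^\rho$, each consisting of $m+1$ vectors with zeroth coordinate 1.

By Lemma V.1 there is a construction $\mathcal S$ that contains all vectors of the $\mathbf v^l$ and records:

- the polynomials $(*)$ and $p_\mu(\Phi,y,b_{i_0})$;
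- the values $\Phi(\mathbf v^l)$;
- the maximal minors of the evaluation map $W\to\mathbb C^{\rho-1}$ at $\mathbf v^1,\dots,\mathbf v^{\rho-1}$.

This $\mathcal S$ depends only on $Z$. Let $k(Z)$ exceed its length and the bound in the Convention of Chapter I.

Choose a basis of $H^0(L)$ giving a model in $Z$. We now choose $z$. Let $\Phi=\Phi_X$, let $b_i=\alpha_i$, and let $y$ solve the equations $p_\mu=0$. Since $\Phi_X$ is irreducible, its zeros with all zeroth coordinates nonzero are dense among its zeros. An element of $W$ vanishing at all of them is a multiple of $\Phi_X$. So we can choose zeros $\mathbf v^1,\dots,\mathbf v^{\rho-1}$ that impose independent conditions on $W$. Choose $\mathbf v^\rho$ with $\Phi_X(\mathbf v^\rho)\ne0$, and choose $t,w$ arbitrarily.

Let $\Phi'$ and $\mathbf v'^l$ be the corresponding coordinates of $\theta z$. By Propositions V.2(ii) and V.3, $\Phi'\in\hat Z$. So $\Phi'=\Phi_Y$ for some $Y\in Z$. By Proposition V.2(ii) again, the elements of $W$ vanishing at $\mathbf v'^1,\dots,\mathbf v'^{\rho-1}$ are exactly the multiples of $\Phi_Y$.

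Let $\Phi_{X'}$ be the Chow form of $X'$, as a function of $m+1$ sections of $L_z$. Put
$$\Gamma(v_0,\dots,v_m)=\Phi_{X'}(A_zv_0,\dots,A_zv_m).$$
Then $\Gamma\in W$. By Propositions III.3 and V.2(i), $\Gamma(\mathbf v'^l)=0$ if and only if $\Phi_X(\mathbf v^l)=0$. Hence $\Gamma$ is a nonzero multiple of $\Phi_Y$.

Suppose $A_zu=0$. Then $\Phi_Y(u,v_1,\dots,v_m)$ vanishes identically, so the linear form $u$ vanishes on $Y$. As $Y$ is nondegenerate, $u=0$. Thus $A_z$ is injective, and it is bijective because $h^0(L_z)=N+1$.

The model of $(X',L_z)$ given by the basis $A_ze_i$ has Chow form $\Gamma$. It is therefore $Y$. Take $L''=L_z$. $\square$

## CHAPTER VI. Main Results and Comparison with Earlier Results

### §1. Main results

Recall that $\Delta_k(X,L)$ is the dual variety of $X$ embedded by $|2kL|$, and that a homeomorphism is positive if it preserves the hyperplane class. For a homeomorphism that is not positive, the conclusions below hold for the complex conjugate of $X'$.

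**Theorem VI.1.** *For every Hilbert polynomial $P$ there is $k_0$ with the following property. Let $(X,L)$ be admissible with Hilbert polynomial $P$, and let $(X',L')$ be any admissible pair. Suppose that $\Delta_k(X,L)$ and $\Delta_k(X',L')$ are positively homeomorphic for one $k\ge k_0$. Then $X$ and $X'$ are fibres of a smooth projective family over an irreducible base.*

*Proof.* Apply Theorem V.4 to each of the finitely many irreducible components of $\mathcal H_P$. $\square$

**Theorem VI.2.** *Let $\mathcal M$ be the moduli space of smooth surfaces with ample canonical class and given $K^2$ and $\chi$. For all large $k$, the positive homeomorphism type of the dual variety in $|10kK_X|$ has the following properties.*

(i) *It is constant on a dense Zariski open subset of each irreducible component of $\mathcal M$.*

(ii) *Any two surfaces with the same type lie on exactly the same irreducible components of $\mathcal M$.*

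*Thus the type of a general member is a complete invariant of an irreducible component.*

*Proof.* Take $L=5K_X$. The 5-canonical models of the surfaces in one component form a constructible set $Z\subset\mathcal H_P$ defined over $\overline{\mathbb Q}$. Theorem V.4, applied in both directions, gives (ii). For (i), apply Theorem 0.3 to the family of dual varieties over an irreducible subvariety of $Z$ that dominates the component. The resulting homeomorphisms are positive because $\eta$ extends to the total space. $\square$

**Theorem VI.3.** *Let $(X,L)$ be an admissible pair defined over $\overline{\mathbb Q}$. For all large $k$ the following holds. If $(X',L')$ is admissible and $\Delta_k(X',L')$ is positively homeomorphic to $\Delta_k(X,L)$, then $(X',2kL')\cong(X,2kL)$. In particular, the two dual varieties are projectively equivalent.*

*Proof.* Apply Theorem V.4 with $Z$ a single point. $\square$

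For an automorphism $\sigma$ of $\mathbb C$, we denote the conjugate pair by $(X^\sigma,L^\sigma)$.

**Theorem VI.4.** *Let $(X,L)$ and $(X',L')$ be admissible pairs.*

(i) *If $\sigma$ fixes every algebraic number, then $\Delta_k(X,L)$ and $\Delta_k(X^\sigma,L^\sigma)$ are positively homeomorphic for every $k$.*

(ii) *If $\Delta_k(X,L)$ and $\Delta_k(X',L')$ are positively homeomorphic for infinitely many $k$, then there are such a $\sigma$ and an isomorphism $X'\cong X^\sigma$ under which $L'\equiv L^\sigma$.*

*Proof.* Let $x$ be a model of $(X,L)$. Let $Z\subset\mathcal H_P$ be the smallest closed subvariety defined over $\overline{\mathbb Q}$ that contains $x$. It is irreducible. The points $x^\sigma$ are exactly the points of $Z$ that lie in no proper closed subvariety defined over $\overline{\mathbb Q}$.

(i) Over a dense open subset of $Z$ defined over $\overline{\mathbb Q}$, the spaces $\Delta_k$ are the fibres of a morphism defined over $\overline{\mathbb Q}$. By Theorem 0.3, their positive homeomorphism type is constant on a dense Zariski open set. By the same theorem, the set of points having another type is semialgebraic over the real algebraic numbers, so its algebraic points are dense in it. Its Zariski closure is therefore a proper subvariety defined over $\overline{\mathbb Q}$, and contains no $x^\sigma$.

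(ii) Choose nonempty Zariski open sets $Z_1\supset Z_2\supset\cdots$ of $Z$, defined over $\overline{\mathbb Q}$, whose intersection is the set of all $x^\sigma$. Let $O$ be the set of models of all pairs $(X',L'')$ with $L''\equiv L'$. These bundles form a bounded family, so $O$ is constructible.

By Theorem V.4, every $O\cap Z_i$ is nonempty. The Zariski closures of these sets stabilize. From then on, each $O\cap Z_i$ contains a dense open subset of one fixed variety. By Baire's theorem the sets have a common point, which is some $x^\sigma$. $\square$

**Corollary VI.5.** *An admissible pair is defined over $\overline{\mathbb Q}$ if and only if, for some $k$, only finitely many admissible pairs, up to isomorphism, share the homeomorphism type of its $\Delta_k$.*

*Proof.* One direction is Theorem VI.3. For the other, keep the notation above. By Theorem VI.4(i), the points $x^\sigma$ lie in finitely many orbits of $PGL_{N+1}$. One of these orbits contains a dense open subset of $Z$, hence an algebraic point. That orbit is then defined over $\overline{\mathbb Q}$, so it contains $x$. $\square$

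**Remarks.**

(1) The hypothesis $\dim X\ge2$ is needed in Theorem VI.3. For an elliptic curve $C$, a complete linear system of degree $d$ is $\{x\in C^d\mid\sum x_i=0\}/S_d$, and the discriminant is the image of the diagonals. Its topology does not depend on $C$.

(2) We give no explicit bound for $k$. The proof uses strata of $\Delta_k$ of high codimension, which a general plane section misses. So it does not decide the question of [Te] whether the braid monodromy of the branch curve alone determines the deformation type.

### §2. Diffeomorphic surfaces

Kulikov and Teicher proved that the braid monodromy type of a cuspidal plane curve determines the smooth type of its embedding [KuTe]. Manetti found diffeomorphic surfaces of general type that are not deformation equivalent [Ma], and Catanese and Wajnryb found simply connected ones [CaWa]. Catanese showed that Manetti's surfaces, which can be taken with ample canonical class, are even canonically symplectomorphic [Ca]. Theorem VI.1 gives:

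**Corollary VI.6.** *There are canonically symplectomorphic surfaces whose dual varieties in $|10kK|$ are not positively homeomorphic for any large $k$.*

### §3. Conjugate varieties and reconstruction

Serre gave the first Galois conjugate varieties that are not homeomorphic [Se]. Later work used specially constructed surfaces to show that the Galois group acts faithfully on the components of moduli spaces [EV], [BCG]. By Theorem VI.3, dual varieties show Serre's phenomenon whenever it is possible:

**Corollary VI.7.** *Let $(X,L)$ be an admissible pair defined over $\overline{\mathbb Q}$, and let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Suppose that $X^\sigma$ is isomorphic neither to $X$ nor to its complex conjugate. Then for all large $k$, the hypersurface $\Delta_k(X,L)$ is not homeomorphic to its conjugate by $\sigma$.*

The closest reconstruction theorem known to us is that of Kollár, Lieblich, Olsson and Sawin [KLOS]. They show that the *Zariski* topological space of a normal proper complex variety of dimension at least 2 determines it as a scheme. The idea of recovering pencils from incidences and then applying projective geometry occurs in their work and in that of Bogomolov and Tschinkel [BT]. The encoding of equations by configurations is due to von Staudt and Mnëv; see [Va]. Proposition V.3 adapts the classical argument that Belyi maps distinguish conjugate algebraic numbers.

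The Zariski space varies with the moduli of $X$ and is unchanged by every automorphism of $\mathbb C$. The Euclidean space $\Delta_k$, for fixed $k$, takes only finitely many types in a bounded family, and it detects the Galois action.
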